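\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,geometry,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{{\mathsf 1}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Tex}{T_{\rm ext}}
\newcommand{\St}{\mathscr S}
\newcommand{\Co}{\mathscr C}
\newcommand{\He}{\mathscr H}
\newcommand{\Ta}{\mathscr T}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of metastability on evolving networks]
{A short proof of the phase diagram for the contact process\\
on fast evolving scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:}
Jacob, Linker and M\"orters found the phases of fast and slow extinction, and the
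metastability exponents, for the contact process on scale-free networks with fast vertex
updating. We give a short and self-contained proof of their theorem, for both the factor and
the preferential attachment kernel. One estimate over a unit time step covers all four survival
strategies, and yields slow extinction, metastability and the lower bound on the density
together. The upper bounds come from a linear differential inequality for the process itself.
The proof also improves the bound on the extinction time in the fast extinction phase.}
\end{quote}

\vspace{0.2cm}
{\footnotesize\noindent\emph{MSc Classification:} Primary 05C82; Secondary 82C22.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a static scale-free network even a very weak infection persists for a long time, because
vertices of large degree are reinfected by their neighbours~\cite{CD09,MVY13}. If vertices
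keep exchanging their neighbours, this effect is weakened and a phase of fast extinction can
appear, as Jacob and M\"orters showed in~\cite{JM17}. The phase diagram for fast network
evolutions is the main result of Jacob, Linker and M\"orters~\cite[Theorem~3]{JLM19}. Our
purpose is to give a simpler proof of that theorem. The model has three ingredients:
\begin{itemize}
\item {\bf The network.} The vertex set is $\{1,\ldots,N\}$. At time zero each pair $\{i,j\}$
of distinct vertices is an edge, independently of all others, with probability
$p_{i,j}=\frac1N p(\frac iN,\frac jN)\wedge1$. We put $p_{i,i}=0$. For $\beta>0$ and
$0<\gamma<1$, the \emph{factor kernel} and the \emph{preferential attachment kernel} are,
respectively,
$$p(x,y)=\beta x^{-\gamma}y^{-\gamma}\qquad\mbox{and}\qquad
p(x,y)=\beta(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}.$$
\item {\bf The evolution.} Vertex $i$ \emph{updates} at rate
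$\kappa_i=\kappa_0(N/i)^{\gamma\eta}$, where $\kappa_0>0$ and $\eta\ge0$. At an update all
pairs containing $i$ are resampled independently, with the probabilities $p_{i,j}$.\smallskip
\item {\bf The infection.} An infected vertex recovers at rate one, and infects each of its
current neighbours at rate $\lambda$. We write $X_t(i)$ for the indicator that $i$ is infected
at time~$t$, and $\Tex$ for the first time at which no vertex is infected.
\end{itemize}
\smallskip

The following picture from~\cite{JLM19} serves as motivation. The infection is sustained by
\emph{stars}, the vertices with index of order $aN$, for a small $a=a(\lambda)$. Suppose a star
with update rate $\kappa$ has just recovered and has $n$ infected neighbours. It is then
reinfected before it updates with probability about
\begin{equation}\label{race}
h=\frac{\lambda n}{\kappa+\lambda n}.
\end{equation}
Typically $n$ is of order $\lambda a^{-\gamma}/\kappa$, so the star keeps the infection for a
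time of roughly $1+\lambda^2a^{-\gamma}/\kappa^2$. Meanwhile it infects other stars directly at
rate $\lambda ap(a,a)$, and through a common neighbour at rate $\lambda^2ap(a,1)^2$. The product
of time and total rate has four terms. They correspond to the four survival strategies
of~\cite{JLM19}: quick or delayed, direct or indirect spreading. If the product is large, the
infection survives and occupies a fraction $\lambda a^{1-\gamma}$ of the network.
\medskip

In~\cite{JLM19} the four strategies are analysed one by one, the delayed ones by following a
star over a long time interval, and separate arguments give metastability and the density.
For the upper bounds the infection is coupled with an auxiliary `wait-and-see' process, to
which optional stopping is applied. Later papers develop these methods for edge
updating~\cite{JLM22} and for $\eta<0$~\cite{JLM24}, and refer to~\cite{JLM19} for the present
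model. Building on~\cite{JLM19}, Dort and Jacob~\cite{DJ23} showed that the density converges
as $N\to\infty$. We know of no other proof of the theorem. Ours is shorter for three reasons:
\begin{itemize}
\item[(i)] Bayes' formula gives the law of the network given the history of the infection. This
replaces the coupling in the upper bound. In the lower bound it lets us start afresh at every
integer time.\smallskip
\item[(ii)] We can therefore work with time steps of length one throughout. Delay just means
that a star is unlikely to lose the infection in one step. A single Laplace transform then
treats all strategies, and gives all three conclusions at once.\smallskip
\item[(iii)] We score a vertex by the probability~\eqref{race} itself. The effects of updating
and of reinfection then cancel exactly, and the expected scores satisfy a linear differential
inequality, which we test against powers of $x$.
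\end{itemize}
\smallskip

Several ideas are borrowed. The strategies, the time scale, revealed edges, and scores that
saturate in the number of revealed edges are from~\cite{JLM19}. Bridging a recovery by a
neighbour that neither updates nor recovers goes back to~\cite{JM17}, and separate sets of weak
vertices are used for bridging and for spreading in~\cite{JLM22}. The Laplace transform is the
classical tool for extinction probabilities of branching processes, and a one-type version
appears in~\cite[Lemma~3]{JLM19}. For static graphs, a linear differential inequality was used
to prove fast extinction in~\cite{GMT05}. No result of these papers is used in our proofs.

\section{Statement of the main results}

Under $\P$ all vertices are infected at time zero, and under $\P_U$ only those in the set $U$.
Let $I_N(t)=\frac1N\sum_i\E[X_t(i)]$. We use the terminology of~\cite{JLM19}:
\begin{itemize}
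\item \emph{Fast extinction} means that, for small $\lambda>0$, $\E[\Tex]$ grows at most like a
power of~$N$.
\item \emph{Slow extinction} means that for every $\lambda>0$ there is $\eps>0$ with
\begin{equation}\label{slow}
\P(\Tex\le e^{\eps N})\le e^{-\eps N}\qquad\mbox{for all }N.
\end{equation}
\item \emph{Metastability} means that there is $\eps>0$ such that $\liminf I_N(t_N)>0$ and
$I_N(s_N)-I_N(t_N)\to0$, for all sequences $s_N,t_N\to\infty$ that are eventually bounded by
$e^{\eps N}$. The \emph{metastable densities} $\rho^-(\lambda)=\liminf I_N(t_N)$ and
$\rho^+(\lambda)=\limsup I_N(t_N)$ then do not depend on the sequence.
\item The \emph{metastability exponent} is $\xi$ if $\rho^\pm(\lambda)=\lambda^{\xi+o(1)}$ as
$\lambda\downarrow0$.
\end{itemize}
\smallskip

We fix an arbitrary $\lambda_0\ge1$ and assume $\lambda\le\lambda_0$. A \emph{constant} is a
positive number depending only on $p,\gamma,\eta,\kappa_0$ and $\lambda_0$. The symbols
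$\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to constant factors. The meaning of
`large $N$' may depend also on $\lambda$ and $a$.

The first two theorems apply to every symmetric kernel that is nonincreasing in each variable
and satisfies
\begin{equation}\label{condp}
x^{-\gamma}\lesssim p(x,1)\le\int_0^1p(x,y)\,dy\lesssim x^{-\gamma}\qquad\mbox{for }x\in(0,1],
\end{equation}
as our two kernels do. Define
$$\alpha=\gamma(1-2\eta)\vee0,\qquad T(x)=1+\lambda^2x^{-\alpha},\qquad
R(a)=T(a)\big(\lambda ap(a,a)+\lambda^2ap(a,1)^2\big).$$

\begin{theorem}\label{thlower}
There are constants $M$ and $c$ with the following property. Suppose that $a\in(0,\frac14)$
satisfies
\begin{equation}\label{super}
R(a)\ge M\big(1+\log T(a)\big),
\end{equation}
and let $w=c\lambda a^{1-\gamma}$. Then there is $\eps>0$ such that, for all large $N$, all
nonempty $U$ and all integers $0\le k\le L$,
\begin{equation}\label{master}
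\P_U(k<\Tex\le L)\le e^{-w(k+|U|)}+Le^{-\eps N}.
\end{equation}
Consequently, for this $\lambda$, a bound of the form~\eqref{slow} holds, there is
metastability, and $\rho^-(\lambda)\gtrsim\lambda a^{1-\gamma}$.
\end{theorem}

The matching upper bounds require a test function.

\begin{theorem}\label{thupper}
There is a constant $D$ with the following property. Let $a\in[0,1)$, and let $\phi$ be a
nonincreasing integrable function on $(0,1]$ such that, for all $x\in(0,1]$,
\begin{equation}\label{sub}
\phi(x)\ge x^{-\gamma}\qquad\mbox{and}\qquad
\lambda\int_a^1p(x,y)T(y)\phi(y)\,dy\le D\phi(x).
\end{equation}
\begin{enumerate}
\item If $a=0$, then $\E[\Tex]=O(N^\alpha\log N)$.
\item If $a>0$, then $\limsup_N I_N(t_N)\lesssim\lambda\int_0^a\phi(x)\,dx$ for every sequence
$t_N\to\infty$.
\end{enumerate}
\end{theorem}

From these two results we derive the theorem of Jacob, Linker and M\"orters.

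\begin{theorem}\label{thmain}
Let $\eta\ge0$.
\begin{itemize}
\item[(a)] For the factor kernel let $\gamma_c=\frac1{3-2\eta}$ if $\eta<\frac12$, and
$\gamma_c=\frac12$ otherwise. For $\gamma<\gamma_c$ extinction is fast. For $\gamma>\gamma_c$
extinction is slow, metastability holds for every $\lambda>0$, and
$$\xi=\begin{cases}
\frac{2-2\gamma\eta}{3\gamma-2\gamma\eta-1}&\mbox{if }\gamma<\frac2{3+2\eta},\\[1mm]
\frac\gamma{2\gamma-1}&\mbox{if }\gamma>\frac2{3+2\eta}.
\end{cases}$$
\item[(b)] For the preferential attachment kernel let $\gamma_c=0$ if $\eta<\frac12$, and
$\gamma_c=\frac12$ otherwise. For $\gamma<\gamma_c$ extinction is fast. For $\gamma>\gamma_c$
extinction is slow, metastability holds for every $\lambda>0$, and
$$\xi=\begin{cases}
\frac{3-2\gamma-2\gamma\eta}{\gamma-2\gamma\eta}
 &\mbox{if }\eta<\frac12\mbox{ and }\gamma<\frac3{5+2\eta},\\[1mm]
\frac{3-\gamma-2\gamma\eta}{3\gamma-2\gamma\eta-1}
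 &\mbox{if }\eta<\frac12\mbox{ and }\frac3{5+2\eta}<\gamma<\frac1{1+2\eta},\\[1mm]
\frac1{2\gamma-1}&\mbox{if }\gamma>\frac1{1+2\eta}.
\end{cases}$$
\end{itemize}
\end{theorem}

\begin{remark}
In the fast extinction phase we get $\E[\Tex]=O(N^\alpha\log N)$. This improves the bounds
of~\cite{JLM19}, which are $O(N^{(1-2\eta)/(2-2\eta)})$ for $\eta<\frac12$ and $N^{o(1)}$ for
$\eta\ge\frac12$.
\end{remark}

\begin{remark}\label{remsharp}
The proof also covers the lines separating the different formulas for $\xi$. It recovers the
refinements in~\cite[Remark~3]{JLM19} as well: we always have
$\rho^+(\lambda)\lesssim\lambda^\xi$, and in the last case of both (a) and (b) we have
$\rho^-(\lambda)\gtrsim\lambda^\xi$, for small $\lambda$.
\end{remark}

Section~\ref{secgraph} constructs the process and describes the network given the history of the
infection. Theorems~\ref{thlower} and~\ref{thupper} are proved in Sections~\ref{seclower}
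and~\ref{secupper}, and the two parts of Theorem~\ref{thmain} in Sections~\ref{secfactor}
and~\ref{secpa}.

\section{Graphical representation}\label{secgraph}

The process is built from the following independent ingredients.
\begin{enumerate}
\item Each vertex $i$ has two Poisson \emph{clocks}: update times of rate $\kappa_i$ and
recovery times of rate one. The \emph{age} of $i$ at time $t$ is the time since its last update,
or $t$ if there was none.
\item The updates of $i$ and $j$ cut the time axis into \emph{periods} of the pair $\{i,j\}$.
Each period has a Bernoulli \emph{status} with parameter $p_{i,j}$, and the pair is an edge
during its periods of status one.
\item Each pair carries a Poisson process of \emph{marks} of rate $\lambda$.
\end{enumerate}
A mark is a \emph{transmission} if, just before it, the pair is an edge with at least one
infected endpoint. Both endpoints are infected after a transmission, and a vertex is healthy
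after a recovery time.

An update resamples some coordinates of a product measure, so the network evolution is
stationary and reversible. Marks and recovery times are independent of it and invariant under
time reversal. Reading infection paths backwards from time $t$ therefore gives the usual
self-duality
\begin{equation}\label{dual}
I_N(t)=\frac1N\sum_{i=1}^N\P_{\{i\}}(\Tex>t).
\end{equation}
In particular $I_N$ is nonincreasing.
\medskip

Let $\F_t$ be generated by the clocks and the transmissions up to time $t$. Call a pair
\emph{revealed} at time $t$ if it has had a transmission in its current period. Revealed pairs
are edges. The infected vertices and the revealed pairs are $\F_t$-measurable, while the rest
of the network is not.

\begin{lemma}\label{bayes}
Under $\P_U$ and given $\F_t$, the current statuses of the pairs are independent. An unrevealed
pair $\{i,j\}$ is an edge with conditional probability between $e^{-\lambda s}p_{i,j}$ and
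$p_{i,j}$, where $s$ is the age of either endpoint.
\end{lemma}

\begin{proof}
Condition on the clocks up to time $t$. Let $\ell$ run through those periods, of all pairs, that
begin by time $t$, and let $C_\ell$ be their statuses. The list of transmissions in $[0,t]$
determines the infection on $[0,t]$. Hence it determines the number $n_\ell$ of transmissions in
$\ell\cap[0,t]$, and the amount $\sigma_\ell$ of time in $\ell\cap[0,t]$ during which the pair
has an infected endpoint. Given the statuses, transmissions in $\ell$ occur at rate
$\lambda C_\ell$ while an endpoint is infected, and at rate zero otherwise. The likelihood of the
list is therefore
$$\prod_\ell(\lambda C_\ell)^{n_\ell}e^{-\lambda C_\ell\sigma_\ell},\qquad\mbox{with }0^0=1.$$
Both this and the law of $(C_\ell)$ factorise over $\ell$. By Bayes' formula the $C_\ell$ are
independent given $\F_t$, and a period $\ell$ of $\{i,j\}$ with $n_\ell=0$ has status one with
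probability
$$\frac{p_{i,j}e^{-\lambda\sigma_\ell}}{1-p_{i,j}+p_{i,j}e^{-\lambda\sigma_\ell}}.$$
The denominator lies in $[e^{-\lambda\sigma_\ell},1]$, and $\sigma_\ell\le s$ for the current
period.
\end{proof}

\section{Slow extinction and lower bounds}\label{seclower}

In this section $a\in(0,\frac14)$ is fixed, $N$ is large, and we work under $\P_U$. All
estimates are uniform in $U$ and in the integer time $k\ge0$. We use three disjoint blocks of
vertices, the \emph{stars}, \emph{connectors} and \emph{helpers},
$$\St=(\tfrac{aN}2,aN]\cap\N,\qquad\Co=(\tfrac N4,\tfrac N2]\cap\N,\qquad
\He=(\tfrac N2,N]\cap\N.$$
By monotonicity, $p_{i,j}\ge p(a,1)/N$ if one of two distinct vertices $i,j$ is a star, and
$p_{i,j}\ge p(a,a)/N$ if both are. Put
$$\theta=(1-e^{-\kappa_0})\exp(-1-\kappa_02^{\gamma\eta}),\qquad
\delta=\frac{\theta a}{10}\wedge\frac1{\lambda p(a,a)}.$$
Let $A$ be the set of vertices infected at time $k$, cut down to its $\lfloor\delta N\rfloor$
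smallest elements if it is larger than that. A vertex in one of the blocks is \emph{ready} if it
is not in $A$ and
\begin{itemize}
\item[(R)] its age at time $k$ is at most one, it has no recovery time in $[k,k+1]$ and, if it
is a helper, it does not update in $[k,k+1]$.
\end{itemize}
The vertices in the blocks satisfy (R) independently, each with probability at least $\theta$.
By Hoeffding's inequality, with probability at least $1-3e^{-\theta^2|\St|/2}$, a fraction
$\theta/2$ or more of every block satisfies (R). As $|A|\le\theta|\St|/4$, the event
$\mathscr E$ that a fraction $\theta/4$ or more of every block is ready satisfies
\begin{equation}\label{good}
\P_U(\mathscr E^c)\le3e^{-\theta^2|\St|/2}.
\end{equation}

Let $\G$ be generated by $\F_k$ and the clocks on $[k,k+1]$ of the vertices outside $A$. It
determines the ready vertices and $\mathscr E$. Let $\G'\supset\G$ be generated by $\F_k$ and
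all clocks on $[k,k+1]$. Clocks, marks and resamplings after time $k$ are independent of the
past, so Lemma~\ref{bayes} gives the following.
\begin{itemize}
\item[$(*)$] Given $\G'$, the pairs $\{i,j\}$ with $i\in A$ and $j$ ready evolve independently
on $[k,k+1]$. At any given time in this interval such a pair is an edge with probability at
least $e^{-\lambda}p_{i,j}$. Its marks form a Poisson process of rate $\lambda$, independent of
its statuses.
\end{itemize}

\subsection{Holding the infection}

Let $i\in A$, and cut $[k,k+1]$ into pieces at the update and recovery times of $i$. For a
recovery time $s$, let $\ell^-$ and $\ell^+$ be the lengths of the pieces to its left and right.
Call $s$ \emph{bridged} if there is a ready helper $j$ such that $\{i,j\}$ is an edge at time
$s$ and has a mark in each of the intervals $(s-\ell^-/2,s)$ and $(s,s+\ell^+/2)$. We say that
$i$ \emph{holds} if all its recovery times in $[k,k+1]$, if there are any, are bridged.

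The windows $(s-\ell^-/2,s+\ell^+/2)$ are disjoint, and neither $i$ nor a ready helper updates
inside them. If $i$ enters the window of a bridged recovery infected, then it passes the
infection to $j$ and gets it back before the window ends. So a vertex that holds is infected at
time $k+1$. Write $\pi_i=\P_U(i\mbox{ does not hold}\mid\G)$.

\begin{lemma}\label{hold}
On $\mathscr E$, every star $i\in A$ satisfies $\pi_i\lesssim(1+\log T(a))/T(a)$.
\end{lemma}

\begin{proof}
We may assume that $T(a)$ exceeds a large constant, since otherwise there is nothing to prove.
In particular $\alpha>0$. By $(*)$ and~\eqref{condp}, given $\G'$ the ready helpers bridge a
given recovery independently, each with probability
$\gtrsim\lambda^2a^{-\gamma}\ell^-\ell^+/N$. On $\mathscr E$ they all fail with probability at
most $\exp(-m\ell^-\ell^+)$, where $m$ is a constant multiple of $\lambda^2a^{-\gamma}$.

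We now average over the clocks of $i$. Mecke's formula~\cite[Theorem~4.1]{LP17} states that
$\E\sum_{s\in\Pi}F(s,\Pi)=\int_0^1\E F(s,\Pi\cup\{s\})\,ds$ for a unit rate Poisson process
$\Pi$ on $[0,1]$ and measurable $F\ge0$. Bounding $\pi_i$ by the expected number of unbridged
recoveries, we get
$$\pi_i\le\int_0^1\E\exp\big(-m(E^-\wedge s)(E^+\wedge(1-s))\big)\,ds
\le\E\exp\big(-m(E^-\wedge S)(E^+\wedge\tfrac12)\big).$$
Here $E^\pm$ are exponential with rate $1+\kappa_i$, $S$ is uniform on $[0,\frac12]$, all three
are independent, and the second step uses the symmetry $s\leftrightarrow1-s$. Each of
$E^-\wedge S$ and $E^+\wedge\frac12$ is at most $x$ with probability at most $(\kappa_i+3)x$. So
they dominate independent uniform variables on $[0,1/(\kappa_i+3)]$.

Since $\kappa_i+3\lesssim a^{-\gamma\eta}$, we have $\tau:=m/(\kappa_i+3)^2\gtrsim T(a)$, and in
particular $\tau\ge1$. Hence
\[
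\pi_i\le\int_0^1\!\!\int_0^1e^{-\tau xy}\,dy\,dx\le\int_0^1\Big(1\wedge\frac1{\tau x}\Big)\,dx
=\frac{1+\log\tau}\tau\lesssim\frac{1+\log T(a)}{T(a)}.\qedhere
\]
\end{proof}

\subsection{One step of the infection}

Give weight $w_i=\frac1{24}$ to the stars and weight $w_i=w=c\lambda a^{1-\gamma}$ to all other
vertices of $\{1,\ldots,N\}$. The constant $c$ will be so small that $w\le\frac1{24}$. Let
$W_k=\sum_iw_iX_k(i)$.

\begin{lemma}\label{step}
The constants $c$ and $M$ can be chosen such that~\eqref{super} implies, for some $\eps>0$ not
depending on $k$, $U$ or $N$,
$$\E_U\big[e^{-W_{k+1}};\Tex>k\big]\le e^{-w}\,\E_U\big[e^{-W_k};\Tex>k\big]+e^{-\eps N}.$$
\end{lemma}

\begin{proof}
We work on the event $\mathscr E\cap\{\Tex>k\}$, which belongs to $\G$. Let $A'$ consist of the
vertices of $A$ without a recovery time in $[k,k+1]$, and let $\Ta$ be the set of ready stars
and ready connectors. Say that $i\in A'$ \emph{hits} $j\in\Ta$ if $\{i,j\}$ has a mark in
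$(k,k+1)$ and is an edge at the first such mark. Then $j$ is infected at time $k+1$. Hence
\begin{equation}\label{count}
W_{k+1}\ge\sum_{i\in A}w_i\one\{i\mbox{ holds}\}+\sum_{j\in\Ta}w_j\one\{j\mbox{ is hit}\}.
\end{equation}
Given $\G'$, these indicators depend on disjoint sets of pairs, so they are independent
by~$(*)$. Also by~$(*)$, the vertices $i\in A'$ hit a given $j\in\Ta$ independently, with
probability at least
$$q_{i,j}:=\frac{\lambda e^{-2\lambda}}N\times\begin{cases}
p(a,a)&\mbox{if $i$ and $j$ are stars,}\\
p(a,1)&\mbox{if exactly one of them is a star,}\\
0&\mbox{otherwise.}\end{cases}$$
The choice of $\delta$ ensures that $\sum_{i\in A}q_{i,j}\le1$. Using twice that
$1-e^{-x}\ge x/2$ on $[0,1]$, we get
$$\E_U\big[e^{-w_j\one\{j\text{ is hit}\}}\mid\G'\big]
\le\exp\Big(-\frac{w_j}4\sum_{i\in A'}q_{i,j}\Big).$$
With $b_i=\frac14\sum_{j\in\Ta}q_{i,j}w_j$, which is $\G$-measurable, \eqref{count} therefore
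gives
$$\E_U\big[e^{-W_{k+1}}\mid\G'\big]\le
\prod_{i\in A}\E_U\big[e^{-w_i\one\{i\text{ holds}\}-b_i\one\{i\in A'\}}\mid\G'\big].$$
Given $\G$, the factor indexed by $i$ depends only on the clocks of $i$, so the factors are
independent. The event $\{i\in A'\}$ has conditional probability $e^{-1}$ and implies that $i$
holds. Thus
\begin{equation}\label{product}
\E_U\big[e^{-W_{k+1}}\mid\G\big]\le
\prod_{i\in A}e^{-w_i}\Big[1+(e^{w_i}-1)\pi_i-e^{-1}(1-e^{-b_i})\Big].
\end{equation}

We now choose the constants. The ready stars alone give $b_i\gtrsim\lambda a^{1-\gamma}$ for
every $i\in A$, with a constant that does not involve $c$. Fix $c$ so small that
$b_i\wedge1\ge24w$. If $i$ is a star, we count the ready connectors as well and find
$$b_i\gtrsim\lambda ap(a,a)+\lambda p(a,1)w\gtrsim R(a)/T(a).$$
By Lemma~\ref{hold} we can fix $M$ so large that~\eqref{super} implies $b_i\ge\pi_i$ for stars.
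Now $b_i\wedge1\ge24w_i\pi_i$ for all $i\in A$, and each square bracket in~\eqref{product} is at
most
$$1+2w_i\pi_i-\tfrac16(b_i\wedge1)\le1-\tfrac1{12}(b_i\wedge1)\le1-2w\le e^{-w}.$$

As $A$ is nonempty, the right-hand side of~\eqref{product} is at most $e^{-w}e^{-W_k}$ if $A$
contains all infected vertices. Otherwise it is at most $e^{-w\lfloor\delta N\rfloor}$. Taking
expectations and using~\eqref{good} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thlower}}

Let $y_k=\E_U[e^{-W_k};\Tex>k]$. Since $W_{k+1}=0$ if $\Tex\le k+1$, Lemma~\ref{step} says that
$$y_{k+1}+\P_U(k<\Tex\le k+1)\le e^{-w}y_k+e^{-\eps N}.$$
Iterating from time zero gives $y_k\le e^{-w(k+|U|)}+ke^{-\eps N}$. Summing over the times
$k,\ldots,L-1$ gives $\P_U(k<\Tex\le L)\le y_k+(L-k)e^{-\eps N}$. This proves~\eqref{master}.

Now take $L=\lceil e^{\eps N/2}\rceil$. With $k=0$ and all vertices infected we get
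$\P(\Tex\le L)\le e^{-wN}+2e^{-\eps N/2}$. This is~\eqref{slow}, with a smaller exponent, for
large $N$. Decreasing the exponent again covers the finitely many other $N$, because
$\P(\Tex\le2)\le1-e^{-2}$. With $|U|=1$, \eqref{master} and~\eqref{dual} give, for each fixed
$k\ge0$,
$$0\le I_N(k)-I_N(L)\le e^{-w(k+1)}+o(1)\qquad\mbox{as }N\to\infty.$$
Let $s_N,t_N\to\infty$ be eventually bounded by $L$, and recall that $I_N$ is nonincreasing.
Large $k$ shows that $I_N(s_N)-I_N(t_N)\to0$, and $k=0$ shows that
$\liminf I_N(t_N)\ge1-e^{-w}\gtrsim\lambda a^{1-\gamma}$.\qed

\section{Fast extinction and upper bounds}\label{secupper}

We now work under $\P$ and abbreviate $T_i=T(i/N)$. Monotonicity of $p$ and~\eqref{condp} give
$d_i:=\sum_jp_{i,j}\lesssim(i/N)^{-\gamma}$.

\subsection{A linear differential inequality}

\begin{lemma}\label{ode}
There are a constant $K$ and smooth functions $u_i,v_i$ on $[0,\infty)$ such that
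$\E[X_t(i)]\le u_i(t)\le1$, $u_i\le v_i\le KT_iu_i$, and
\begin{equation}\label{linear}
v_i'\le-u_i+K\lambda T_i\sum_jp_{i,j}u_j\qquad\mbox{for }i=1,\ldots,N.
\end{equation}
\end{lemma}

\begin{proof}
The network, the infected vertices and the revealed pairs together form a finite Markov chain.
Let $\mathcal L$ be its generator. With $n_i$ the number of revealed pairs containing $i$, define
$$h_i=\frac{\lambda n_i}{\kappa_i+\lambda n_i},\qquad g_i=h_i+X(i)(1-h_i).$$
Let $Q_i$ be the number of unrevealed edges at $i$, and $Q_i^*$ the number of those whose other
endpoint is infected. Updates of other vertices can only decrease $h_i$ and $g_i$, so we may
ignore them.

If $i$ is infected, then $g_i=1$, and $g_i$ drops to $h_i$ at rate one. If $i$ is healthy, then
$g_i=h_i$. In that case an update of $i$ contributes $-\kappa_ih_i$ to $\mathcal Lg_i$, and
transmissions along revealed edges contribute at most $\lambda n_i(1-h_i)=\kappa_ih_i$. These
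two terms cancel. Transmissions along unrevealed edges contribute at most $\lambda Q_i^*$. In
both cases,
$$\mathcal Lg_i\le-X(i)(1-h_i)+\lambda Q_i^*.$$
Edges at $i$ become revealed at rate at most $\lambda X(i)Q_i+\lambda Q_i^*$. Each one increases
$h_i$ by $(1-h_i)\lambda/(\kappa_i+\lambda n_i+\lambda)$, which is at most
$(1-h_i)\lambda/\kappa_i$ and also at most one. So
$$\mathcal Lh_i\le-\kappa_ih_i+\frac{\lambda^2}{\kappa_i}X(i)(1-h_i)Q_i+\lambda Q_i^*.$$

At time $t$ the variables $X(j)$ and $h_i$ are $\F_t$-measurable, and Lemma~\ref{bayes} gives
$\E[Q_i\mid\F_t]\le d_i$ and $\E[Q_i^*\mid\F_t]\le\sum_jp_{i,j}X(j)$. For the score
$$f_i=\Big(1+\frac{\lambda^2d_i}{\kappa_i^2}\Big)g_i+\frac{h_i}{\kappa_i}$$
we therefore obtain
$$\E[\mathcal Lf_i\mid\F_t]\le-X(i)(1-h_i)-h_i
+\Big(1+\frac{\lambda^2d_i}{\kappa_i^2}+\frac1{\kappa_i}\Big)\lambda\sum_jp_{i,j}X(j).$$
The first two terms add up to $-g_i$, and the large bracket is at most $KT_i$ for a constant~$K$.
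Since $X(i)\le g_i\le1$ and $h_i\le g_i$, the expectations $u_i(t)$ of $g_i$ and $v_i(t)$ of
$f_i$ at time $t$ have all the stated properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thupper}}

Let $D=1/(2K)$, $\phi_i=\phi(i/N)$ and $\Psi=\sum_{i>\lceil aN\rceil}\phi_iv_i$. The integrand
in~\eqref{sub} is nonincreasing in $y$, so
$K\lambda\sum_{i>\lceil aN\rceil}p_{i,j}T_i\phi_i\le\frac12\phi_j$ for every $j$. Together
with~\eqref{linear} and $u_i\le1$ this gives
\begin{equation}\label{psi}
\Psi'\le-\sum_{i>\lceil aN\rceil}\phi_iu_i+\frac12\sum_{j=1}^N\phi_ju_j
\le\sum_{i\le\lceil aN\rceil}\phi_i-\frac12\sum_{j=1}^N\phi_ju_j.
\end{equation}
Moreover $\Psi(0)\le KN\,T(a\vee\frac1N)\int_0^1\phi$.
\smallskip

(1) If $a=0$, then~\eqref{psi} yields $\Psi'\le-\Psi/(2KT_1)$. As $\phi\ge1$,
$$\P(\Tex>t)\le\sum_iu_i(t)\le\Psi(t)\le\Psi(0)e^{-t/(2KT_1)}.$$
Hence $\E[\Tex]\le2KT_1(1+\log\Psi(0))=O(N^\alpha\log N)$.
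\smallskip

(2) Let $a>0$ and $\bar u_i=\frac1t\int_0^tu_i(s)\,ds$. Integrating~\eqref{psi}
and~\eqref{linear} over $[0,t]$ gives
$$\frac1N\sum_j\phi_j\bar u_j\le2\int_0^{\lceil aN\rceil/N}\!\phi+\frac{2KT(a)}t\int_0^1\phi,
\qquad\quad\frac{\bar u_i}{T_i}\le\frac Kt+K\lambda\sum_jp_{i,j}\bar u_j.$$
Because $\alpha\le\gamma$, we have $1\le T_i^{-1}+(T_i-1)\le T_i^{-1}+\lambda^2\phi_i$. Using
that $I_N$ is nonincreasing, and then the second inequality above with $d_j\lesssim\phi_j$, we
find
$$I_N(t)\le\frac1N\sum_i\bar u_i
\le\frac1N\sum_i\Big(\frac{\bar u_i}{T_i}+\lambda^2\phi_i\bar u_i\Big)
\lesssim\frac1t+\frac\lambda N\sum_j\phi_j\bar u_j.$$
Now insert the first inequality, put $t=t_N$ and let $N\to\infty$.\qed

\section{Application to the factor kernel}\label{secfactor}

We begin with the part of the argument that is common to both kernels. Put $\nu=2\gamma-1$. For
the factor kernel,
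\begin{equation}\label{Rfactor}
R(a)\asymp\lambda T(a)a^{-\nu}=\lambda a^{-\nu}+\lambda^3a^{-\nu-\alpha},
\end{equation}
and we set $\mu=\max\{\nu,\frac{\nu+\alpha}3\}$. For the preferential attachment kernel,
\begin{equation}\label{Rpa}
R(a)\asymp\lambda T(a)+\lambda^2T(a)a^{-\nu}
=\lambda+\lambda^3a^{-\alpha}+\lambda^2a^{-\nu}+\lambda^4a^{-\nu-\alpha},
\end{equation}
and we set $\mu=\max\{\frac\alpha3,\frac\nu2,\frac{\nu+\alpha}4\}$. In both cases $\mu>0$ if and
only if $\gamma>\gamma_c$. We shall show that then
\begin{equation}\label{xi}
\xi=1+\frac{1-\gamma}\mu.
\end{equation}
Let $z=\lambda a^{-\mu}$. Every term on the right of~\eqref{Rfactor} or~\eqref{Rpa} has the form
$(\lambda a^{-m})^n$ with $n\ge1$ and $m\le\mu$, and one of them has $m=\mu$. Thus, for
$a\le1$,
\begin{equation}\label{Rz}
R(a)\gtrsim z\ \mbox{ if }z\ge1,\qquad R(a)\lesssim z\ \mbox{ if }z\le1.
\end{equation}

\subsubsection*{The lower bound for both kernels}
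Let $\mu>0$. For $a<\frac14$ we have $1+\log T(a)\lesssim\log(1/a)$. By~\eqref{Rz},
condition~\eqref{super} therefore holds for any fixed $\lambda$ once $a$ is small. As
$\lambda_0$ was arbitrary, Theorem~\ref{thlower} gives slow extinction, and metastability for
every $\lambda>0$.

From now on let $\lambda_0=1$. Choose $a$ such that $z=(\log\lambda)^2$. For small $\lambda$ we
then have $\log(1/a)\lesssim|\log\lambda|$, so~\eqref{super} holds and
$$\rho^-(\lambda)\gtrsim\lambda a^{1-\gamma}=\lambda^{1+(1-\gamma)/\mu+o(1)}.$$
If $\alpha\le2\mu$, as in the last case of both (a) and (b), then $T(a)\le1+z^2$. We may then
take for $z$ a large constant, which removes the $o(1)$ as claimed in Remark~\ref{remsharp}.

\subsubsection*{The cutoff for both kernels}
For the upper bounds in the case $\mu>0$, we let $z\in(0,1)$ be a small constant,
$a=(\lambda/z)^{1/\mu}$, and $\lambda$ small depending on $z$. In verifying~\eqref{sub}, the
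implied constants will not depend on $z$. It suffices to find $\phi$ as in Theorem~\ref{thupper}
with $\int_0^a\phi\lesssim a^{1-\gamma}$. Indeed, this gives
$\rho^+(\lambda)\lesssim\lambda a^{1-\gamma}\asymp\lambda^{1+(1-\gamma)/\mu}$, and
hence~\eqref{xi}. For $s\in\{0,\pm\nu\}$ define
$$J(s)=\lambda\int_a^1T(y)y^{-1-s}\,dy.$$
For each fixed real $r$ we have $\int_a^1y^{-1-r}dy=O(a^{-r}+\log(1/a))$. Since
$\lambda\log(1/a)\to0$,
\begin{equation}\label{J}
J(s)\lesssim\lambda T(a)a^{-s}+o(1)\qquad\mbox{as }\lambda\downarrow0.
\end{equation}

\subsubsection*{Proof of Theorem~\ref{thmain}(a)}
Take $\phi(x)=x^{-\gamma}$. For the factor kernel the integral condition in~\eqref{sub} reads
$\beta J(\nu)\le D$.

If $\gamma<\gamma_c$, then $\nu+\alpha<0$. So with $a=0$ we have $J(\nu)\lesssim\lambda$, and
Theorem~\ref{thupper}(1) gives fast extinction.

If $\gamma>\gamma_c$, we use the cutoff above. By~\eqref{J}, \eqref{Rfactor} and~\eqref{Rz} we
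have $J(\nu)\lesssim z+o(1)$. So~\eqref{sub} holds for small $z$ and $\lambda$, and~\eqref{xi}
follows. Finally, $\mu=\frac{\nu+\alpha}3$ if $\alpha>2\nu$, and $\mu=\nu$ if $\alpha<2\nu$.
Given $\gamma>\gamma_c$, these are the cases $\gamma<\frac2{3+2\eta}$ and
$\gamma>\frac2{3+2\eta}$, and~\eqref{xi} takes the stated values.\qed

\section{Application to the preferential attachment kernel}\label{secpa}

To prove Theorem~\ref{thmain}(b) it remains to supply the test functions and to
evaluate~\eqref{xi}.

\subsubsection*{Fast extinction}
If $\gamma<\gamma_c$, then $\alpha=0$ and $\gamma<\frac12$. Take $a=0$ and $\phi(x)=x^{-1/2}$.
We have $T\le2$ and
$$\int_0^1p(x,y)\phi(y)\,dy=\beta x^{\gamma-1}\int_0^xy^{-\gamma-1/2}\,dy
+\beta x^{-\gamma}\int_x^1y^{\gamma-3/2}\,dy\le\frac{4\beta}{1-2\gamma}\,\phi(x).$$
So~\eqref{sub} holds for small $\lambda$, and Theorem~\ref{thupper}(1) applies.
\medskip

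Now let $\gamma>\gamma_c$, and take the cutoff $a=(\lambda/z)^{1/\mu}$ of
Section~\ref{secfactor}. By~\eqref{Rpa}, \eqref{Rz} and~\eqref{J},
\begin{equation}\label{small}
\lambda T(a)\lesssim z,\qquad\lambda^2T(a)a^{-\nu}\lesssim z,\qquad J(0)\lesssim z+o(1).
\end{equation}

\subsubsection*{The upper bound for $\gamma\le1/2$}
Here $p(x,y)\le\beta x^{-\gamma}y^{\gamma-1}$ for all $x,y$. Hence $\phi(x)=x^{-\gamma}$
satisfies~\eqref{sub} as soon as $\beta J(0)\le D$, which is true for small $z$ and $\lambda$.

\subsubsection*{The upper bound for $\gamma>1/2$}
Take
$$\phi(x)=x^{-\gamma}+Bx^{\gamma-1},\qquad\mbox{where }B=z^{-1/2}\lambda T(a)a^{-\nu}.$$
By~\eqref{small},
$\int_0^a\phi\lesssim a^{1-\gamma}(1+z^{-1/2}\lambda T(a))\lesssim a^{1-\gamma}$. Since
$p(x,y)\le\beta(x^{-\gamma}y^{\gamma-1}+x^{\gamma-1}y^{-\gamma})$,
$$\lambda\int_a^1p(x,y)T(y)\phi(y)\,dy\le\beta\big[J(0)+BJ(-\nu)\big]x^{-\gamma}
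+\beta\big[J(0)+J(\nu)/B\big]Bx^{\gamma-1}.$$
As $\nu>0$ and $T$ is nonincreasing, $J(\nu)\le\lambda T(a)a^{-\nu}/\nu$, and so
$J(\nu)/B\lesssim\sqrt z$. Further, for small $\lambda$,
$$J(-\nu)\lesssim\lambda+\lambda^3\big(a^{\nu-\alpha}+\log(1/a)\big)
\lesssim\lambda+\lambda T(a)a^\nu.$$
By~\eqref{small} this gives
$$BJ(-\nu)\lesssim z^{-1/2}\big(\lambda^2T(a)a^{-\nu}+(\lambda T(a))^2\big)\lesssim\sqrt z.$$
Both square brackets are therefore at most $D/\beta$ for small $z$ and $\lambda$, which
proves~\eqref{sub}.

\subsubsection*{The exponent}
We have now proved~\eqref{xi} for all $\gamma>\gamma_c$. The maximum $\mu$ equals
$\frac\alpha3$ if $\alpha>3\nu$, it equals $\frac{\nu+\alpha}4$ if $\nu<\alpha<3\nu$, and it
equals $\frac\nu2$ if $\alpha<\nu$. For $\eta<\frac12$, the condition $\alpha>3\nu$ means
$\gamma<\frac3{5+2\eta}$, and $\alpha<\nu$ means $\gamma>\frac1{1+2\eta}$. For $\eta\ge\frac12$
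we have $\alpha=0<\nu$ and $\gamma>\frac1{1+2\eta}$. Substituting into~\eqref{xi} gives the
three values in Theorem~\ref{thmain}(b).\qed

\section{Conclusions}

For both kernels the slow extinction phase and its exponents are governed by the single
quantity $R(a)$. Up to logarithmic factors, the metastable density is $\lambda a^{1-\gamma}$
with $a$ determined by $R(a)\asymp1$. The four survival strategies need no separate treatment,
and are visible only in which term of $R(a)$ is largest. Both halves of the proof rest on
Lemma~\ref{bayes}, and both use that the update rates are bounded away from zero. The argument
therefore does not extend as it stands to the case $\eta<0$, which is treated in~\cite{JLM24}.

\begin{thebibliography}{9}

\bibitem{CD09}
S.~Chatterjee and R.~Durrett.
Contact processes on random graphs with power law degree distributions have critical value~0.
\emph{Ann. Probab.} 37 (2009), 2332--2356.

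\bibitem{DJ23}
L.~Dort and E.~Jacob.
Local weak limit of dynamical inhomogeneous random graphs.
arXiv:2303.17437 (2023).

\bibitem{GMT05}
A.~Ganesh, L.~Massouli\'e and D.~Towsley.
The effect of network topology on the spread of epidemics.
In \emph{Proceedings of IEEE INFOCOM} (2005), 1455--1466.

\bibitem{JLM19}
E.~Jacob, A.~Linker and P.~M\"orters.
Metastability of the contact process on fast evolving scale-free networks.
\emph{Ann. Appl. Probab.} 29 (2019), 2654--2699. Numbering refers to arXiv:1807.09863.

\bibitem{JLM22}
E.~Jacob, A.~Linker and P.~M\"orters.
The contact process on dynamical scale-free networks.
arXiv:2206.01073 (2022).

\bibitem{JLM24}
E.~Jacob, A.~Linker and P.~M\"orters.
Metastability of the contact process on slowly evolving scale-free networks.
arXiv:2407.04654 (2024).

\bibitem{JM17}
E.~Jacob and P.~M\"orters.
The contact process on scale-free networks evolving by vertex updating.
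\emph{R. Soc. Open Sci.} 4 (2017), 170081. See also arXiv:1512.00832.

\bibitem{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process.}
Cambridge University Press, 2017.

\bibitem{MVY13}
T.~Mountford, D.~Valesin and Q.~Yao.
Metastable densities for the contact process on power law random graphs.
\emph{Electron. J. Probab.} 18 (2013), no.~103.

\end{thebibliography}

\end{document}
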